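\documentclass[10pt, oneside]{amsart}
\usepackage[hscale=0.8, top=0.8in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\arr}{\longrightarrow}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
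\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bs}{\blacksquare}
\newcommand{\dual}{\mathrm{dual}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Nuc}{\mathrm{Nuc}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Calk}{\mathrm{Calk}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Nuclear adelic descent on Noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove adelic descent for localizing invariants of nuclear modules on every finite-dimensional Noetherian scheme, and show that no localizing invariant distinguishes the nuclear adelic cube from Kim's. In infinite dimension we identify the obstruction to descent, and show that it can be non-zero for K-theory.
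\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a Noetherian scheme with a dimension function in the sense of \cite{Bal}, that is, a map $\delta\colon X\to\Z$ which strictly decreases under proper specialization. One can always take $\delta(x)=-\dim\cO_{X,x}$, and for finite-dimensional $X$ also $\delta(x)=\dim\overline{\{x\}}$. Fix an upper bound $d$ for $\delta$. A non-empty finite set $S=\{k_0<\ldots<k_m\}$ of integers $\le d$ determines the Beilinson--Parshin ring
\[
\Ad_S\;=\;\prod_{\delta(x_m)=k_m}\Bigl(\ldots\prod_{\substack{x_1\in\overline{\{x_2\}}\\ \delta(x_1)=k_1}}\Bigl(\prod_{\substack{x_0\in\overline{\{x_1\}}\\ \delta(x_0)=k_0}}\widehat{\cO}_{X,x_0}\Bigr)^\wedge_{x_1}\ldots\Bigr)^\wedge_{x_m},
\]
where $(-)^\wedge_x$ is localization at $x$ followed by completion. Carrying out these operations in solid modules makes $\Ad_S$ a solid ring. Let $\cN_S$ be its category of nuclear modules in the sense of Clausen--Scholze, and put $\cN_\emptyset=\QCoh(X)$. A localizing invariant $F$ then gives a map
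\begin{equation}\label{eq-descent}
F(\QCoh(X))\;\arr\;\lim_{S\ne\emptyset}F(\cN_S).
\end{equation}
The main theorem of Konovalov's paper (\cite{Kon}, Theorem 3.0.1) says that this is an isomorphism when $X$ is of finite type over $\Z$, $\delta(x)=\dim\overline{\{x\}}$, and $F$ is accessible.

There are two earlier descent theorems, both due to Kim. The one in \cite{Kim1} concerns perfect complexes over the underlying discrete rings of adeles of a finite-dimensional Noetherian scheme. The one in \cite{Kim2}, Theorem 1.4, concerns the finite-dimensional affine case. It uses categories $\bL_S\QCoh(X)$ obtained by performing the localizations, completions and products on dualizable categories instead of rings. Whether $\cN_S$ and $\bL_S\QCoh(X)$ have the same K-theory, or the same value under other well-behaved invariants, is left open in the introduction to \cite{Kon}.

We prove the following for every Noetherian $X$. Here $F$ is any localizing invariant of $\QCoh(X)$-linear dualizable categories, with no accessibility assumption.
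\begin{enumerate}
\item The map (\ref{eq-descent}) is an isomorphism whenever $\delta$ is bounded. In particular, nuclear adelic descent holds on every finite-dimensional Noetherian scheme. In general, the fiber of (\ref{eq-descent}) is the limit of the coniveau tower of $F$. See Theorem \ref{thm-main}(1) and section \ref{sssec-obstruction}.
\item There are natural fully faithful functors $\cN_S\to\bL_S\QCoh(X)$, and every $F$ inverts them, see Theorem \ref{thm-main}(2). This answers the question of \cite{Kon}. It also gives a recursive formula for the K-theory of each vertex (Corollary \ref{cor-K}), the first case of which is
\[
K(\cN_{\{k\}})\;\simeq\;\prod_{\delta(x)=k}\lim_n K(\cO_{X,x}/\fm_x^n).
\]
\item Finite dimension is necessary. On every infinite-dimensional $X$, descent fails for K-theory with suitable coefficients (Proposition \ref{prop-converse}). There is a regular Noetherian domain for which it fails for K-theory itself (Theorem \ref{thm-example}).
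\end{enumerate}
For the completion of a ring at one ideal, the comparison in (2) is due to Efimov \cite{E2}, who proves it for invariants commuting with filtered colimits. The case of a complete local ring in (2) removes that condition.

Our method is to write $\cN_S$ as the kernel of a localization between the module categories of two rings of infinite matrices. For a single completion, descriptions of this kind appear in \cite{E2}, section 7; see also \cite{LLS}. The use of infinite matrices in continuous K-theory goes back to Wagoner \cite{Wag}. Our two rings are \emph{properly infinite}, a property which survives localization, completion and products. The key step is an Eilenberg swindle showing that, for such rings, localizing invariants see no difference between completing the ring and completing its category of modules. This statement can be iterated along a flag.

\medskip
\noindent\textbf{Plan of the paper.}
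Section 2 recalls the results of Efimov that we use, proves two facts on properly infinite rings, and describes the categories $\cN_S$. Section 3 contains the main theorem, its proof, and the counterexamples.

\subsection{Notation and conventions}

\subsubsection{}
Categories are $\infty$-categories. Tensor products, limits, completions and $\Hom$ are derived. Rings are ordinary associative unital rings, and $A$ is always a commutative Noetherian ring. We write $\Mod_R$ for the stable category of right $R$-modules, and $M^{(I)}$, $M^I$ for the sum and the product of $I$ copies of $M$.

\subsubsection{}
$\Cat_X$ is the category of dualizable $\QCoh(X)$-modules and strongly continuous linear functors, and $\Cat_A=\Cat_{\Spec A}$. Limits and products in it are marked by ``dual''. Tensor products of categories are relative to the base. Tensoring with an object of $\Cat_X$ preserves short exact sequences, as well as limits formed in $\mathrm{Pr}^L$.

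\subsubsection{}
A \emph{localizing invariant} is a functor $F\colon\Cat_X\to\cE$ to a stable category which preserves the zero object and takes short exact sequences to fiber sequences. Examples are all localizing invariants of dualizable categories, such as non-connective continuous K-theory $K$, and their versions with coefficients, such as $K(\cC\otimes-)$. Any $F$ is additive on cofiber sequences of functors. A \emph{universal equivalence} is a morphism inverted by every $F$. Restriction of scalars along $\Spec A\to X$ preserves limits, short exact sequences and universal equivalences.

We regard a small stable $A$-linear category as an object of $\Cat_A$ by passing to $\Ind$. Thus exactness for small categories is understood up to retracts.

\subsubsection{}\label{sssec-size}
For $B$ of finite type over $\Z$, the category $\Mod_{B_\bs}$ of solid modules has compact projective generators $\prod_IB$, with $\prod_IB\otimes\prod_{I'}B\simeq\prod_{I\times I'}B$ and $(\prod_IB)^\vee\simeq B^{(I)}$, see \cite{Cond} or \cite{BK}, section 1.1. We bound $|I|$ by a strong limit cardinal of cofinality greater than $|X|+\aleph_0$. All that matters is that the allowed sets $I$ are closed under unions of $|X|+\aleph_0$ members. For countable $X$ the arguments therefore also apply in the light setting of \cite{Kon}, and Proposition \ref{prop-presentation} shows that the nuclear categories are the same.

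\subsubsection{}\label{sssec-flat}
Products of flat $A$-modules are flat. If $M$ is flat and $\fa\subset A$ is an ideal, then $M^\wedge_\fa=\lim M/\fa^nM$ is flat and $M^\wedge_\fa\otimes_AA/\fa^n=M/\fa^nM$, see \cite{Stacks}, Tag 0912.

\section{Preliminaries}

\subsection{Completions of dualizable categories}

For $\cC\in\Cat_A$ and an ideal $\fa\subset A$, put
\[
\cC_n=\cC\otimes\Mod_{A/\fa^n},\qquad \cC^\wedge_\fa={\lim_n}^{\dual}\,\cC_n .
\]
Let $\cT\subset\Mod_A$ be the subcategory of $\fa$-power torsion complexes. For compactly generated $\cC$, let $\Calk(\cC)$ be the idempotent completion of $\cC^{\omega_1}/\cC^\omega$.

\begin{proposition}[Efimov]\label{prop-efimov}
\begin{enumerate}
\item Products in $\Cat_X$ preserve short exact sequences, and $K$ commutes with them. For small $\cD_j$, we have $\prod^{\dual}\Ind(\cD_j)\simeq\Ind(\prod\cD_j)$.
\item We have $\cC^\wedge_\fa\simeq\uHom_A^{\dual}(\cT,\cC)$, and this functor of $\cC$ preserves short exact sequences.
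\item We have $K(\cC^\wedge_\fa)\simeq\lim K(\cC_n)$. For compactly generated $\cC$, there is a short exact sequence
\[
\cC^\wedge_\fa\;\arr\;\Ind\bigl(\lim\cC_n^{\omega_1}\bigr)\;\arr\;\Ind\bigl(\lim\Calk(\cC_n)\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Claim (1) is proved in \cite{E1}; for the K-theory of small categories see also \cite{KW}. We explain how (2) and (3), with coefficients in $\cC$, follow from \cite{E2}.

We may replace $(A/\fa^n)$ by the pro-equivalent tower of Koszul algebras $A_n$. The tower $(\Mod_{A_n})$ is strongly Mittag-Leffler over $A$ (\cite{E2}, section 5). This condition asks that certain towers of linear functors be essentially constant, with limits admitting continuous left and right adjoints. It is therefore inherited by $(\cC\otimes\Mod_{A_n})$. For strongly Mittag-Leffler towers, (3) is given by the main theorems of sections 5 and 6 of \cite{E2}, together with the description of dualizable limits as kernels in \cite{E1}.

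Exactness of $\uHom^{\dual}_A(\cT,-)$ is the internal projectivity theorem of \cite{E2}, section 3. To identify this functor with the completion, recall that $\cT\simeq\lim\Mod_{A_n}$ in $\mathrm{Pr}^L$. Hence compatible families of continuous linear functors $\Phi_n\colon\cD\to\cC\otimes\Mod_{A_n}$ correspond to continuous linear functors $\Phi\colon\cT\otimes\cD\to\cC$. If $\Phi$ is strongly continuous, then so are the $\Phi_n$, by base change. Conversely, if $\Phi_1$ is strongly continuous, then so is $\Phi(A_1\otimes-)$, because $A_1$ is perfect. Since $A_1\otimes-\colon\cD\to\cT\otimes\cD$ has a continuous conservative right adjoint, $\Phi$ is strongly continuous too. So both categories in (2) represent the same functor of $\cD\in\Cat_A$.
\end{proof}

\subsubsection{}\label{sssec-kim}
For $\cC\in\Cat_X$ and $S=\{k_0<\ldots<k_m\}$, define
\[
\bL_k\cC\;=\;\prod_{\delta(x)=k}^{\dual}\ {\lim_n}^{\dual}\;\cC\otimes\Mod_{\cO_{X,x}/\fm_x^n},
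\qquad \bL_S=\bL_{k_m}\circ\ldots\circ\bL_{k_0}.
\]
The natural transformations $\id\to\bL_k$ make $\bL_S$ functorial in $S$. By Proposition \ref{prop-efimov}, $\bL_S$ preserves short exact sequences. Thus it preserves fully faithful functors. It also preserves universal equivalences, as $F\circ\bL_S$ is again a localizing invariant. For affine $X$ and $\delta(x)=-\dim\cO_{X,x}$, the categories $\bL_S\cC$ are the vertices of the cube in \cite{Kim2}, Theorem 1.4. (The formula there omits the factors that the next completion kills.)

\subsection{Properly infinite rings}

Borrowing a term from operator algebras, we call a ring $R$ \emph{properly infinite} if it has elements $u_i,v_i$, $i\in\N$, with $v_iu_i=1$ and $v_iu_j=0$ for $i\neq j$. Every finitely generated projective $R$-module is then a retract of $R$. A product of properly infinite rings is properly infinite, and so is any ring receiving a homomorphism from one.

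\begin{proposition}\label{prop-tensor}
\begin{enumerate}
\item Let $R_j$ be a family of properly infinite rings, with connective right modules $M_j$ and connective left modules $N_j$. Then
\[
\Bigl(\prod M_j\Bigr)\otimes_{\prod R_j}\Bigl(\prod N_j\Bigr)\;\stackrel{\simeq}{\arr}\;\prod\bigl(M_j\otimes_{R_j}N_j\bigr).
\]
\item Let $R$ be a properly infinite flat $A$-algebra, with a connective right module $M$ and a connective left module $N$. For any ideal $\fa\subset A$,
\[
M^\wedge_\fa\otimes_{R^\wedge_\fa}N^\wedge_\fa\;\stackrel{\simeq}{\arr}\;(M\otimes_RN)^\wedge_\fa .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Both sides are exact in the right modules and preserve connectivity. Using the stupid truncations of free resolutions, we may assume that $M_j$ and $M$ are free.

(1) Write each $M_j$ as a filtered union of finitely generated free modules. Products distribute over filtered colimits, so we may assume each $M_j$ finitely generated. It is then a retract of $R_j$, and the case $M_j=R_j$ is trivial.

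(2) Completing at one generator at a time, we may assume $\fa=(t)$. Completion commutes with $\omega_1$-filtered colimits, so we may also assume $M=R^{(\N)}$. Put $c(N)=(N^{(\N)})^\wedge$. We must show that
\[
\theta\colon c(R)\otimes_{R^\wedge}N^\wedge\arr c(N)
\]
is an isomorphism. It is one modulo $t$.

For $f\colon\N\to\N$, let $t^f$ be the diagonal endomorphism $(t^{f(i)})_i$ of $R^{(\N)}$. Consider the directed set of functions $f$ tending to infinity, ordered by reverse inequality. It indexes a diagram of copies of $c(N)$, with transition maps $t^{f-g}$ for $f\ge g$. We claim that the maps $t^f$ induce an isomorphism
\begin{equation}\label{eq-null}
\colim_f\,c(N)\;\simeq\;c(N).
\end{equation}
This depends only on $N$ as a connective $\Z[t]$-module, so as above we may take $N$ free over $\Z[t]$. Then $c(N)$ is the module of null sequences in $N^\wedge$, the maps $t^f$ are injective, and every null sequence is $t^f$ times a null sequence if $f$ grows slowly enough. This proves (\ref{eq-null}).

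Now fix $f$. Let $a\colon R^{(\N)}\to R$ send the $i$-th basis vector to $u_i$; it induces maps $a_N\colon c(N)\to N^\wedge$. Let $b\colon R^\wedge\to c(R)$ be the map of right modules sending $1$ to the null sequence $(t^{f(i)}v_i)_i$. Then $b\,a_R=t^f$. Hence $\psi=(b\otimes1)\,a_N$ satisfies $\psi\theta=t^f\otimes1$. It follows that $\theta\psi\theta=t^f\theta$. Since $c(N)$ is complete and $\theta$ is an isomorphism modulo $t$, we get $\theta\psi=t^f$.

So the kernel and cokernel of $\pi_*\theta$ are killed by $t^f$ for every $f$ tending to infinity. In particular, the transition map from $f$ to $\lfloor f/2\rfloor$ kills them. But by (\ref{eq-null}) for $R$ and for $N$, each of them is the colimit of its copies along the transition maps. Both therefore vanish.
\end{proof}

\subsection{Perfect complexes over a product}

A family of perfect complexes need not have uniformly bounded amplitude. We show that localizing invariants do not notice this. For K-theory, this follows from \cite{KW}. Results in the same direction by C\'ordova Fedeli \cite{Cor} enter Efimov's comparison of finitary invariants.

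\begin{proposition}\label{prop-product}
For any family of properly infinite $A$-algebras $R_j$, the functor $\Perf(\prod R_j)\to\prod\Perf(R_j)$ is a universal equivalence.
\end{proposition}

\begin{proof}
We evaluate $F$ on an $A$-linear exact category by passing to its bounded derived category. Let $\cA_j$ be the category of finitely generated projective $R_j$-modules. Each of its objects is a retract of $R_j$, so $\cA=\prod\cA_j$ is the category of finitely generated projective $\prod R_j$-modules.

Let $\Ch$ be the product over $j$ of the categories of bounded chain complexes in $\cA_j$, with the degreewise split exact structure. It is a Frobenius category. Its projective objects form the subcategory $\Ch_0$ of families of contractible complexes, and its stable category is the homotopy category of $\prod\Perf(R_j)$. By the theorem of Keller--Vossieck and Rickard (\cite{KV}, \cite{Ric}), the stable category is also $D^b(\Ch)/D^b(\Ch_0)$. Totalization therefore gives a fiber sequence
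\[
F(\Ch_0)\arr F(\Ch)\arr F\Bigl(\prod\Perf(R_j)\Bigr).
\]
It suffices to show that $F(\cA)\oplus F(\Ch_0)\to F(\Ch)$ is an isomorphism, where $\cA$ is placed in degree $0$.

For a set $I$, put $\Gr_I=\prod_j\bigoplus_I\cA_j$. Every object of $\Ch_0$ is isomorphic to the complex with terms $x_n\oplus x_{n+1}$ and the evident differential, for some $x\in\Gr_\Z$. In these terms, a morphism $x\to y$ in $\Ch_0$ is a pair $(f,g)$ of families $f_n\colon x_n\to y_n$ and $g_n\colon x_n\to y_{n+1}$, with composition $(f',g')(f,g)=(f'f,\,f'g+g'f)$. Forgetting the differential, respectively $g$, gives functors $\Ch\to\Gr_\Z$ and $\Ch_0\to\Gr_\Z$. Both have evident sections. We claim that $F$ inverts both.

Let $\cV$ be the exact category of diagrams $\ldots\to V_n\xrightarrow{\phi}V_{n+1}\to\ldots$ of finitely generated free abelian groups. An object $V$ defines exact endofunctors of $\Ch$ and $\Ch_0$:
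\[
(x_n,\partial)\mapsto(V_{-n}\otimes x_n,\ \phi\otimes\partial);
\qquad\qquad
(x_n)\mapsto(V_n\otimes x_n),\quad(f,g)\mapsto(1\otimes f,\ \phi\otimes g).
\]
By additivity, the induced maps on $F$ depend only on $[V]\in K_0(\cV)$. For an interval $I\subseteq\Z$, let $V^I\in\cV$ be $\Z$ on $I$, with identity transition maps, and zero elsewhere. Sum the exact sequences
\[
V^{[n+1,\infty)}\to V^{[n,\infty)}\to V^{\{n\}}\quad(n\ge0),\qquad\qquad
V^{\{n\}}\to V^{(-\infty,n]}\to V^{(-\infty,n-1]}\quad(n<0)
\]
over the indicated $n$. The sums are finite in each degree. Cancelling common summands gives
\[
[V^\Z]=[V^{[0,\infty)}]+[V^{(-\infty,-1]}]=\Bigl[\bigoplus_{n\in\Z}V^{\{n\}}\Bigr].
\]
The object on the left acts as the identity. The object on the right acts as the forgetful functor followed by its section. The claim follows.

A column-finite $I'\times I$ matrix of non-negative integers defines a functor $\Gr_I\to\Gr_{I'}$, compatibly with sums and products of matrices. Taking differences, every homomorphism $\Z^{(I)}\to\Z^{(I')}$ defines a homotopy class of maps $F(\Gr_I)\to F(\Gr_{I'})$, functorially. By the claim, the map $F(\cA)\oplus F(\Ch_0)\to F(\Ch)$ is the one defined by
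\[
\Z\oplus\Z[z^{\pm1}]\arr\Z[z^{\pm1}],\qquad(a,b)\mapsto a+(1+z^{-1})b.
\]
This homomorphism is bijective.
\end{proof}

\subsection{Nuclear modules over the adelic rings}

\subsubsection{}\label{sssec-lambda}
Let $\delta$ be a dimension function on $\Spec A$. For an ordinary or a solid $A$-module $M$, put
\[
\Lambda_kM=\prod_{\delta(\p)=k}(M_\p)^\wedge_\p,\qquad\Lambda_S=\Lambda_{k_m}\circ\ldots\circ\Lambda_{k_0},\qquad\Lambda_\emptyset=\id.
\]
These functors are exact, preserve connectivity and are lax symmetric monoidal. The maps $\id\to\Lambda_k$ make them functorial in $S$. On ordinary modules they preserve flatness, and they take properly infinite flat algebras to such algebras. By Proposition \ref{prop-tensor} and induction on $|S|$, for such an algebra $R$ and connective $M,N$ we have
\begin{equation}\label{eq-tensor}
\Lambda_SM\otimes_{\Lambda_SR}\Lambda_SN\;\simeq\;\Lambda_S(M\otimes_RN).
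\end{equation}
Reduction modulo $\p^n$ commutes with products of flat modules, and it kills the factors at primes not containing $\p$. So for flat $M$,
\begin{equation}\label{eq-reduction}
\Lambda_kM\otimes_AA/\p^n\;\simeq\;\begin{cases}M_\p/\p^nM_\p&\text{if }\delta(\p)=k,\\0&\text{if }\delta(\p)<k.\end{cases}
\end{equation}

\subsubsection{}
Let $B\to A$ be a map from a commutative ring of finite type over $\Z$. We need the cases $B=\Z$ and $B=A$. Regard $A$ as a discrete algebra in $\Mod_{B_\bs}$, and put $P_I=A\otimes_B\prod_IB$. Then $P_I^\vee\simeq A^{(I)}$. Set
\[
H_{I,I'}=\Hom_A(P_I,P_{I'}),\qquad
T_{I,I'}=\Hom_A(A,P_I^\vee\otimes_AP_{I'})\simeq\Hom_A(A,P_{I'})\otimes_A\Hom_A(P_I,A).
\]
In particular, we get a ring and a two-sided ideal in it,
\[
E=H_{\N,\N}=A\otimes_B(B^{(\N)})^\N,\qquad J=T_{\N,\N}=A\otimes_B(B^\N)^{(\N)}.
\]
Put $Q=E/J$. The inclusion $(B^\N)^{(\N)}\subset(B^{(\N)})^\N$ of flat $B$-modules stays injective modulo every ideal of $B$, so its cokernel is flat. Hence $J$, $E$ and $Q$ are flat over $A$. The rings $E$ and $Q$ are properly infinite, since $P_\N\simeq P_{\N\times\N}$. If $e\in E$ is the projection onto one coordinate, then $eEe=A$ and $J\simeq Ee\otimes_AeE$. The formula for $T_{I,I'}$ also gives
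\begin{equation}\label{eq-T}
J\otimes_EQ=0,\qquad T_{\N,I'}\otimes_EH_{I,\N}\simeq T_{I,I'} .
\end{equation}

Let $\Nuc(\Lambda_SA,B_\bs)$ be the category of nuclear $\Lambda_SA$-modules in $\Mod_{B_\bs}$. Here $M$ is nuclear if $\Hom(1,P^\vee\otimes M)\to\Hom(P,M)$ is an isomorphism for all compact $P$, see \cite{An}, Lecture 13.

\begin{proposition}\label{prop-presentation}
There is a short exact sequence in $\Cat_A$, natural in $S$,
\[
\Nuc(\Lambda_SA,B_\bs)\;\arr\;\Mod_{\Lambda_SE}\;\arr\;\Mod_{\Lambda_SQ}.
\]
Its first term is $\Mod_A$ for $S=\emptyset$. The base change $\Nuc(\Lambda_SA,\Z_\bs)\to\Nuc(\Lambda_SA,B_\bs)$ is an equivalence.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda_S$. The functor $\uHom(\prod_IB,-)$ commutes with limits and colimits. The functor $\prod_IB\otimes-$ commutes with colimits, and with products of at most $|X|+\aleph_0$ connective objects. Indeed, as in the proof of Proposition \ref{prop-tensor}(1), it is enough to check the latter for a product of generators, where it follows from section \ref{sssec-size}. Both functors therefore commute with $\Lambda$ on connective objects. So the compact generators of the category of solid $\Lambda A$-modules are $\Lambda A\otimes_AP_I\simeq\Lambda P_I$, and
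\[
\Hom(\Lambda P_I,\Lambda P_{I'})\simeq\Lambda H_{I,I'},\qquad
\Hom\bigl(1,(\Lambda P_I)^\vee\otimes\Lambda P_{I'}\bigr)\simeq\Lambda T_{I,I'},
\]
compatibly with composition. In particular, $\Phi=-\otimes_{\Lambda E}\Lambda P_\N$ embeds $\Mod_{\Lambda E}$ fully faithfully into solid $\Lambda A$-modules.

For a solid $\Lambda A$-module $M$, let $M^{\mathrm{tr}}$ represent the functor $P\mapsto\Hom(1,P^\vee\otimes M)$ on compact objects. The functor $M\mapsto M^{\mathrm{tr}}$ is continuous, and $M$ is nuclear exactly when $M^{\mathrm{tr}}\to M$ is an isomorphism. On applying $\Hom(\Lambda P_I,-)$, the counit $\Phi(\Lambda T_{\N,I'})\to(\Lambda P_{I'})^{\mathrm{tr}}$ becomes
\[
\Lambda T_{\N,I'}\otimes_{\Lambda E}\Lambda H_{I,\N}\arr\Lambda T_{I,I'} .
\]
This is an isomorphism by (\ref{eq-tensor}) and (\ref{eq-T}). Hence every $M^{\mathrm{tr}}$, and so every nuclear module, lies in the image of $\Phi$. Moreover, $\Phi(N)^{\mathrm{tr}}\to\Phi(N)$ is identified with $\Phi(N\otimes_{\Lambda E}\Lambda J\to N)$. Thus $\Phi(N)$ is nuclear if and only if $N\otimes_{\Lambda E}\Lambda Q=0$. Finally, $\Lambda J\otimes_{\Lambda E}\Lambda Q=0$ by (\ref{eq-tensor}) and (\ref{eq-T}), so restriction from $\Lambda Q$ to $\Lambda E$ is fully faithful. This gives the exact sequence. It is natural in $S$ because base change preserves the object $\Lambda P_\N$. For $S=\emptyset$, the kernel is generated by $eE$, whose endomorphism ring is $A$.

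For the last claim, let $(E,e)\to(E',e')$ be the rings and idempotents attached to $\Z$ and to $B$. The bimodules $U=Ee\otimes_Ae'E'$ and $V=E'e'\otimes_AeE$ satisfy
\[
J\otimes_EE'\simeq U,\qquad U\otimes_{E'}V\simeq J,\qquad V\otimes_EU\simeq J'.
\]
By (\ref{eq-tensor}), the same holds after applying $\Lambda$. So base change between the kernels is $-\otimes\Lambda U$, and $-\otimes\Lambda V$ is its inverse.
\end{proof}

\subsubsection{}\label{sssec-global}
We now globalize. Let $S\neq\emptyset$ have least element $k_0$. For an affine open $U=\Spec A\subseteq X$, let $\Ad_S(U)$ be the solid ring $\Lambda_SA$. Let $U'=\Spec A'\subseteq U$ be open. On $A'$-modules, the functors $\Lambda_k$ for $A$ and for $A'$ agree, since the factors at points outside $U'$ vanish. Hence $\Ad_S(U')$ is the direct factor of $\Ad_S(U)$ cut out by the characteristic function of $U'$, viewed as an idempotent of $\Lambda_{k_0}A$.

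It follows that $\Ad_S$ extends to a Zariski sheaf of solid rings on $X$, whose restriction maps are projections onto direct factors. Its ring of global sections is the ring $\Ad_S$ of the introduction. For a finite affine cover $(U_i)$ of $X$, the spectra of the underlying rings of the $\Ad_S(U_i)$ form an open and closed cover of $\Spec\Ad_S(X)$. Their maps to the $U_i$ glue to a map $\Spec\Ad_S(X)\to X$, compatibly with inclusions of the sets $S$. Put
\[
\cN_S(U)=\Nuc(\Ad_S(U),\Z_\bs),\qquad\cN_\emptyset(U)=\QCoh(U),\qquad\cN_S=\cN_S(X).
\]
These are Zariski sheaves of commutative $\QCoh(X)$-algebras in $\mathrm{Pr}^L$. For $S\ne\emptyset$, the category $\cN_S$ is a finite product of direct factors of the $\cN_S(U_i)$. Proposition \ref{prop-presentation} now shows that $S\mapsto\cN_S$ is a diagram in $\Cat_X$.

\begin{corollary}\label{cor-same}
Let $X$ be of finite type over $\Z$ and $\delta(x)=\dim\overline{\{x\}}$. Then $S\mapsto\cN_S$ is equivalent to the diagram of the categories $\Nuc(L_{k_0}\ldots L_{k_m}\cO_X,X_\bs)$ of \cite{Kon}.
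\end{corollary}

\begin{proof}
The algebra $L_{k_0}\ldots L_{k_m}\cO_X$ restricts to $\Lambda_SA$ on an affine open $\Spec A$, by \cite{BK}, Theorem 3.2.1. Its nuclear modules form a Zariski sheaf of categories, as in \cite{Kon}, section 3.1. Indeed, nuclearity can be tested on the maps $P^\vee\otimes M\to\uHom(P,M)$ (\cite{An}, Lecture 13), and restriction of solid sheaves to an open subscheme preserves tensor products, inner $\Hom$ and compact generators. Base change from $\Z_\bs$ is thus a map of Zariski sheaves of categories, natural in $S$. It is an equivalence on affine opens by Proposition \ref{prop-presentation}.
\end{proof}

\section{The main theorem}

Fix a Noetherian scheme $X$, a dimension function $\delta\le d$, and a localizing invariant $F\colon\Cat_X\to\cE$. Let $\QCoh_{\le k}\subseteq\QCoh(X)$ consist of the complexes whose stalks vanish at all $x$ with $\delta(x)>k$.

\begin{theorem}\label{thm-main}
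\begin{enumerate}
\item For every $c\le d$ there is a fiber sequence, natural in $c$,
\[
F(\QCoh_{\le c-1})\;\arr\;F(\QCoh(X))\;\arr\;\lim_{\emptyset\ne S\subseteq[c,d]}F(\cN_S).
\]
In particular, the second map is an isomorphism if $\delta$ takes values in $[c,d]$.
\item There are fully faithful functors $\cN_S\to\bL_S\QCoh(X)$ in $\Cat_X$, natural in the finite set $S$ and equal to the identity for $S=\emptyset$. They induce isomorphisms
\[
F(\cN_S)\;\stackrel{\simeq}{\arr}\;F(\bL_S\QCoh(X)).
\]
\end{enumerate}
\end{theorem}

\subsection{Descent}

As in \cite{Kim1} and \cite{Kon}, we filter the cube by supports. Let $\cT_x$ be the category of $\fm_x$-power torsion complexes of $\cO_{X,x}$-modules. Taking stalks gives the usual coniveau exact sequences in $\Cat_X$,
\begin{equation}\label{eq-coniveau}
\QCoh_{\le k-1}\;\arr\;\QCoh_{\le k}\;\arr\;\bigoplus_{\delta(x)=k}\cT_x ;
\end{equation}
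see \cite{Bal}, Theorem 3.24, for the statement on compact objects.

\begin{lemma}\label{lem-local}
\begin{enumerate}
\item If $S\neq\emptyset$ and $k<\max S$, then $\QCoh_{\le k}\otimes\cN_S=0$.
\item If $\delta(x)=k\notin S$, then $\cT_x\otimes\cN_S\to\cT_x\otimes\cN_{S\cup\{k\}}$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Tensoring with a dualizable module preserves the sheaf property of $U\mapsto\cN_S(U)$, so we may assume $X=\Spec A$.

The category $\QCoh_{\le k}$ is generated by the modules $A/\p$ with $\delta(\p)\le k$. For these we have $\Lambda_SA\otimes_AA/\p=0$ by (\ref{eq-reduction}). This proves (1).

If $k$ is smaller than some element of $S$, both categories in (2) vanish by (1) and (\ref{eq-coniveau}). Otherwise $\Lambda_{S\cup\{k\}}=\Lambda_k\Lambda_S$. By Proposition \ref{prop-presentation}, it is then enough to show that $\cT_x\otimes\Mod_R\to\cT_x\otimes\Mod_{\Lambda_kR}$ is an equivalence for $R=\Lambda_SE$ and $R=\Lambda_SQ$. By (\ref{eq-reduction}), the map $R\to\Lambda_kR$ becomes an isomorphism after tensoring with the residue field of $x$, and hence with any object of $\cT_x$. So the two algebras define the same monad on $\cT_x$.
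\end{proof}

\subsubsection{Proof of Theorem \ref{thm-main}(1)}
Let $\Theta_k$ be the total fiber of the cube $S\mapsto F(\QCoh_{\le k}\otimes\cN_S)$, where $S\subseteq[c,d]$. By (\ref{eq-coniveau}), the cofiber of $\Theta_{k-1}\to\Theta_k$ is the total fiber of
\[
S\;\mapsto\;F\Bigl(\bigoplus_{\delta(x)=k}\cT_x\otimes\cN_S\Bigr).
\]
For $c\le k\le d$, all edges of this cube in direction $k$ are isomorphisms, by Lemma \ref{lem-local}(2). Its total fiber is therefore zero, and $\Theta_{c-1}\to\Theta_d$ is an isomorphism. By Lemma \ref{lem-local}(1), so is $\Theta_{c-1}\to F(\QCoh_{\le c-1})$. Both maps are natural in $c$, and $\QCoh_{\le d}=\QCoh(X)$. \qed

\subsubsection{}
The proof in \cite{Kon} uses Corollary 2.2.5 of that paper, which asserts that the category of nuclear modules over a completion of $A$ is idempotent over $\Mod_A$. We have avoided that statement because it fails for $\Z_p$. The embedding $\Mod_{\Z_p}\to\Nuc(\Z_p,\Z_\bs)$ is strongly continuous, so it stays fully faithful on tensor squares over $\Mod_\Z$. The unit of the tensor square thus has endomorphism ring $\Z_p\otimes_\Z\Z_p\neq\Z_p$. The main theorem of \cite{Kon} is nevertheless true, by Theorem \ref{thm-main}(1) and Corollary \ref{cor-same}.

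\subsection{Comparison with Kim's cube}

The second part of the theorem rests on the following statement, whose proof occupies section \ref{ssec-key}.

\begin{proposition}\label{prop-key}
Let $R_j$ be a family of properly infinite flat $A$-algebras, and let $\fa_j\subset A$ be ideals. Put $R_\infty=\prod_j(R_j)^\wedge_{\fa_j}$. Then the functor
\[
\Mod_{R_\infty}\;\arr\;\prod_j^{\dual}(\Mod_{R_j})^\wedge_{\fa_j}
\]
is a fully faithful universal equivalence.
\end{proposition}

\begin{corollary}\label{cor-unit}
If $k=\max S$, then $\cN_S\to\bL_k\cN_S$ is a fully faithful universal equivalence.
\end{corollary}

\begin{proof}
The assertion passes to finite products and direct factors. By section \ref{sssec-global}, we may thus assume $X=\Spec A$. The functor $\bL_k$ is exact, so by Proposition \ref{prop-presentation} it suffices to treat $\Mod_{\Lambda_kR}\to\bL_k\Mod_{\Lambda_kR}$ for $R=\Lambda_{S\setminus\{k\}}E$ and $R=\Lambda_{S\setminus\{k\}}Q$. Both algebras are flat and properly infinite. By (\ref{eq-reduction}), this functor is the one in Proposition \ref{prop-key} for the family of pairs $(R_\p,\p)$ with $\delta(\p)=k$.
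\end{proof}

\subsubsection{Proof of Theorem \ref{thm-main}(2)}
Write $S_{\ge k}=S\cap[k,\infty)$, and similarly for the other inequalities. For each $k$, restricting the functor $(S',S'')\mapsto\bL_{S'}\cN_{S''}$ gives maps of diagrams in $S$,
\[
\bL_{S_{>k}}\cN_{S_{\le k}}\;\arr\;\bL_{S_{\ge k}}\cN_{S_{\le k}}\;\longleftarrow\;\bL_{S_{\ge k}}\cN_{S_{<k}} .
\]
Both are identities if $k\notin S$. Suppose $k\in S$. The left map is a fully faithful universal equivalence, by Corollary \ref{cor-unit} and section \ref{sssec-kim}. The right map is an equivalence by Lemma \ref{lem-local}(2), since $\bL_k\cC$ depends only on the categories $\cT_x\otimes\cC$ with $\delta(x)=k$. Invert the right maps and compose for $k=d,d-1,\ldots$. This sequence of diagrams starts with $\cN_S$, and at each $S$ it is eventually constant with value $\bL_S\QCoh(X)$. \qed

\begin{corollary}\label{cor-K}
If $k$ is greater than all elements of $S$, then
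\[
K(\cN_{S\cup\{k\}})\;\simeq\;\prod_{\delta(x)=k}\lim_nK\bigl(\cN_S\otimes\Mod_{\cO_{X,x}/\fm_x^n}\bigr).
\]
\end{corollary}

\begin{proof}
By Corollary \ref{cor-unit} and Lemma \ref{lem-local}(2), the left side is $K(\bL_k\cN_S)$. Now apply Proposition \ref{prop-efimov}.
\end{proof}

\subsection{Proof of Proposition \ref{prop-key}}\label{ssec-key}

\subsubsection{}
Let $F$ now be a localizing invariant on $\Cat_A$. For $n\ge1$, put $R_{j,n}=R_j/\fa_j^nR_j$ and
\[
\cP_n=\prod_j\Perf(R_{j,n}),\qquad\cB_n=\prod_j\Mod_{R_{j,n}}^{\omega_1},\qquad\cQ_n=\prod_j\Calk(\Mod_{R_{j,n}}).
\]
Let $\cB_\infty$ and $\cQ_\infty$ be the limits over $n$. By Proposition \ref{prop-efimov}, the sequences $\cP_n\to\cB_n\to\cQ_n$ and
\begin{equation}\label{eq-seq1}
\prod_j^{\dual}(\Mod_{R_j})^\wedge_{\fa_j}\;\arr\;\Ind(\cB_\infty)\;\arr\;\Ind(\cQ_\infty)
\end{equation}
are exact. Put $\cR_n=\cB_n\times_{\cQ_n}\cQ_\infty$. The sequence $\cP_n\to\cR_n\to\cQ_\infty$ is exact too. Indeed, mapping complexes in a Verdier quotient are filtered colimits, which commute with the fiber product, and $q\oplus q[1]$ lifts to $\cB_n$ for every $q\in\cQ_n$. Taking products gives an exact sequence
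\begin{equation}\label{eq-seq2}
\prod_n\cP_n\;\arr\;\prod_n\cR_n\;\arr\;\prod_n\cQ_\infty .
\end{equation}

Let $\one$ and $G$ be the objects of $\cB_\infty$ with components $R_{j,n}$ and $R_{j,n}^{(\N)}$. We use the same symbols for their images in $\cQ_\infty$, $\prod_n\cR_n$ and $\prod_n\cQ_\infty$. Let $\langle G\rangle$ denote the thick subcategory generated by $G$. For each of these four categories $\cD$, put
\[
\overline F(\cD)=F(\cD/\langle G\rangle).
\]

\begin{lemma}\label{lem-small}
Let $\pi$ be either $\cB_\infty\to\cQ_\infty$ or $\prod_n\cR_n\to\prod_n\cQ_\infty$. Then $\langle\one\rangle\to\langle G\rangle\to\langle\pi G\rangle$ is a short exact sequence. Its first term is $\Perf(R_\infty)$, respectively $\Perf(\prod_{j,n}R_{j,n})$.
\end{lemma}

\begin{proof}
The object $\one$ is a retract of $G$, is killed by $\pi$, and has the stated endomorphism ring. By the formula for endomorphisms in a Verdier quotient, we need to show that
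\[
\Hom(\one,G)\otimes_{\End(\one)}\Hom(G,\one)\;\arr\;\fib\bigl(\End(G)\to\End(\pi G)\bigr)
\]
is an isomorphism. Put $M_j=R_j^{(\N)}$ and $N_j=R_j^\N$. These modules and $M_j\otimes_{R_j}N_j=N_j^{(\N)}$ are flat over $A$, and their formation commutes with reduction modulo $\fa_j^n$. Denote the reductions by $M_{j,n}$ and $N_{j,n}$. For the functor $\Mod^{\omega_1}_{R_{j,n}}\to\Calk(\Mod_{R_{j,n}})$, the corresponding fiber is $M_{j,n}\otimes_{R_{j,n}}N_{j,n}$, by the same formula. In our two cases, the map is therefore
\begin{gather*}
\prod_j(M_j)^\wedge_{\fa_j}\otimes_{R_\infty}\prod_j(N_j)^\wedge_{\fa_j}\arr\prod_j(M_j\otimes_{R_j}N_j)^\wedge_{\fa_j},\\
\prod_{j,n}M_{j,n}\otimes_{\prod R_{j,n}}\prod_{j,n}N_{j,n}\arr\prod_{j,n}\bigl(M_{j,n}\otimes_{R_{j,n}}N_{j,n}\bigr).
\end{gather*}
Both are isomorphisms by Proposition \ref{prop-tensor}.
\end{proof}

Let $s$ be the shift endofunctor of $\prod_n\cR_n$, which sends $(x_n)$ to the sequence whose $n$-th term is the image of $x_{n+1}$ in $\cR_n$. It covers the shift of $\prod_n\cQ_\infty$, which we also call $s$.

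\begin{lemma}\label{lem-swindle}
There is an exact $A$-linear endofunctor $\sigma$ of $\prod_n\cR_n$ with $\sigma\simeq\id\oplus\sigma s$ and $\sigma(G)\simeq G$.
\end{lemma}

\begin{proof}
We give a meaning to the formula $\sigma(x)_n=\bigoplus_{m\ge n}x_m$. For $n\le N$, put $\cR_{n,N}=\cB_n\times_{\cQ_n}\cQ_N$. These categories form an inverse system in both indices, with $\cR_{N,N}=\cB_N$ and $\lim_N\cR_{n,N}=\cR_n$. Write $|_{n,N}$ for the transition functors to $\cR_{n,N}$. The categories $\cB_N$ have countable sums, and the functors $\cB_{N+1}\to\cB_N$ preserve them. For $x=(x_m)\in\prod\cR_m$, set
\[
z_N=\bigoplus_{m\ge N}x_m|_{N,N}\;\in\cB_N,\qquad\qquad
y_{n,N}=\Bigl(\bigoplus_{n\le m<N}x_m|_{n,N}\Bigr)\oplus z_N|_{n,N}\;\in\cR_{n,N}.
\]
Splitting off the first summand gives $z_N\simeq x_N|_{N,N}\oplus z_{N+1}|_{N,N}$, and hence gluing isomorphisms $y_{n,N+1}|_{n,N}\simeq y_{n,N}$. An object of the limit of a tower is exactly a sequence of objects with such isomorphisms. So we obtain $y_n\in\cR_n$, and we put $\sigma(x)=(y_n)$. Every step is exact, $A$-linear and functorial in $x$.

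For $N>n$ we have $y_{n,N}=x_n|_{n,N}\oplus y_{n+1,N}|_{n,N}$, compatibly with the gluing isomorphisms. Thus $\sigma\simeq\id\oplus s\sigma$. Replacing $x$ by $sx$ replaces $z_N$ by $z_{N+1}|_{N,N}$, together with its splitting. It therefore replaces $y_{n,N}$ by $y_{n+1,N+1}|_{n,N}$, together with the gluing isomorphisms. Reindexing a tower by $N\mapsto N+1$ does not change its limit, so $\sigma s\simeq s\sigma$.

Finally, if $x$ is the image of $(g_m)\in\prod_m\cB_\infty$, then $y_n$ is the image of $\bigoplus_{m\ge n}g_m$. Since $G^{(\N)}\simeq G$ in $\cB_\infty$, we get $\sigma(G)\simeq G$.
\end{proof}

\subsubsection{End of the proof}
By Lemma \ref{lem-swindle}, the functors $s$ and $\sigma$ descend to the quotient by $\langle G\rangle$, and $\sigma\circ(1-s)=1$ on $\overline F(\prod_n\cR_n)$.

Compare (\ref{eq-seq2}) with the second sequence of Lemma \ref{lem-small}. The functor between the first terms is a universal equivalence by Proposition \ref{prop-product}. Hence $\overline F(\prod_n\cR_n)\to\overline F(\prod_n\cQ_\infty)$ is an isomorphism, and $1-s$ has a left inverse on $\overline F(\prod_n\cQ_\infty)$. The diagonal $\Delta\colon\cQ_\infty\to\prod_n\cQ_\infty$ satisfies $s\Delta\simeq\Delta$, so $\overline F(\Delta)=0$. But $\Delta$ has a retraction preserving $G$. We conclude that $\overline F(\cQ_\infty)=0$. We also have $\overline F(\cB_\infty)=0$, by the ordinary swindle $x\mapsto x^{(\N)}$.

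Now compare (\ref{eq-seq1}) with the first sequence of Lemma \ref{lem-small}. The functors between the second terms and between the third terms are fully faithful, and we have just shown that $F$ inverts them. The same then holds for the functor between the first terms, which is the functor of Proposition \ref{prop-key}. \qed

\subsection{Schemes of infinite dimension}

\subsubsection{}\label{sssec-obstruction}
Assume that $\cE$ has countable limits. Letting $c\to-\infty$ in Theorem \ref{thm-main}(1) identifies the fiber of the descent map (\ref{eq-descent}) with
\[
\lim_{k\to-\infty}F(\QCoh_{\le k}).
\]
Note that $X$ admits a bounded dimension function if and only if it is finite-dimensional.

\begin{proposition}\label{prop-converse}
The map (\ref{eq-descent}) is an isomorphism for all invariants $F=K(\cC\otimes-)$, $\cC\in\Cat_X$, if and only if $\delta$ is bounded.
\end{proposition}

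\begin{proof}
One direction is Theorem \ref{thm-main}(1). For the other, take $\cC=\bigoplus_{x\in X}\cT_x$. Then
\[
\pi_0F(\QCoh_{\le k})=\bigoplus_{l\le k}C_l,\qquad\text{where}\quad C_l=\bigoplus_{\delta(x)=l}K_0(\cT_x).
\]
The $\lim^1$ of this tower is $\prod C_l/\bigoplus C_l$. Each $K_0(\cT_x)$ is non-zero, because the Koszul complex of a system of parameters has positive Euler characteristic. So if $\delta$ is unbounded, the fiber of (\ref{eq-descent}) has non-zero $\pi_{-1}$.
\end{proof}

Descent can also fail without coefficients. The ring below combines the idea of Nagata's infinite-dimensional Noetherian ring \cite{Nag} with Swan's device of inverting nowhere vanishing functions \cite{Swan}.

\begin{theorem}\label{thm-example}
There is a countable regular Noetherian domain $A$ such that, for every dimension function on $\Spec A$, the map $K_0(A)\to\pi_0\lim_{S\neq\emptyset}K(\cN_S)$ is not bijective.
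\end{theorem}

\begin{proof}
\underline{The ring}. For $j\in\N$, let $B_j=\mathbb{Q}(i)[x_j,y_j,z_j]/(x_j^2+y_j^2+z_j^2-1)$. For $I\subseteq\N$, let $B_I$ be the tensor product over $\mathbb{Q}(i)$ of the $B_j$ with $j\in I$. The domain $B_\N$ is a countable ring of complex-valued functions on $(S^2)^\N$, closed under conjugation. Its non-zero elements have nowhere dense zero sets. By Baire's theorem, there is a point $a$ at which none of them vanishes.

Partition $\N$ into blocks $I_n$ of size $n\ge1$. Let $W_n\cong(S^2)^n$ be the set of points which agree with $a$ outside $I_n$, and let $W=\bigcup W_n$. The complement of $W$ consists of the points which differ from $a$ in two different blocks, so $W$ is compact. Let $A$ be the localization of $B_\N$ at the functions with no zero on $W$.

Let $\p\subset B_\N$ be a prime which survives in $A$. Its elements have a common zero on $W$, for otherwise compactness would give a finite sum $\sum f\bar f\in\p$ with no zero on $W$. Suppose this common zero lies in $W_n$. Then $\p\cap B_{\N\setminus I_n}=0$ by the choice of $a$. So $\p\cap B_I$ has height at most $2n$ for all finite $I\supseteq I_n$. Choose $I$ for which this height is maximal. The $B_j$ are geometrically integral, so for finite $I'\supseteq I$ the ideal $(\p\cap B_I)B_{I'}$ is a prime of the same height. It must therefore equal $\p\cap B_{I'}$. Thus $\p$ is generated by $\p\cap B_I$, and $A$ is Noetherian by Cohen's theorem. The ring $(B_\N)_\p$ is flat over a regular local ring whose maximal ideal generates its own, so $A$ is regular.

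\smallskip
\noindent\underline{The classes}. The idempotent
\[
\frac12\begin{pmatrix}1+x_j&y_j+iz_j\\y_j-iz_j&1-x_j\end{pmatrix}
\]
defines a line bundle $\ell_j$ over $A$. Put $\beta_j=[\ell_j]-1$ and $b_n=\prod_{j\in I_n}\beta_j$ in $K_0(A)$. Restricting functions to $W_n$ gives a homomorphism to topological K-theory,
\[
K_0(A)\arr K^0(W_n)=\Z[\beta_j:j\in I_n]/(\beta_j^2).
\]
The target is a free abelian group in which $b_n\neq0$. Hence, for each $n$, some homomorphism $K_0(A)\to\Z$ is non-zero on $b_n$.

On the other hand, line bundles over $A$ become trivial over $\prod_\p\widehat{A_\p}$, and each $K(\cN_S)$ with $S\ne\emptyset$ is a module over the K-theory of that ring. So every $\beta_j$ kills $\pi_*K(\cN_S)$. Let $Y_m$ be the limit of the $K(A)$-modules $K(\cN_S)$ over $\emptyset\neq S\subseteq[d-m,d]$. It is a finite limit, so all sufficiently long products of the $\beta_j$ kill $\pi_*Y_m$. Consequently, for each $m$, the subgroup
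\[
Z_m=\ker\bigl(K_0(A)\to\pi_0Y_m\bigr)
\]
contains $b_n$ for all large $n$.

\smallskip
\noindent\underline{The contradiction}. Suppose that $K_0(A)\to\pi_0\lim Y_m$ is bijective. By the Milnor sequence, $K_0(A)$ surjects onto $\lim K_0(A)/Z_m$, and $\bigcap Z_m\cong\lim^1\pi_1Y_m$. Since $K_0(A)$ is countable, the first fact forces the chain $(Z_m)$ to stabilize. So $\bigcap Z_m$ contains some $b_n$, and $\lim^1\pi_1Y_m$ has a non-zero homomorphism to $\Z$.

However, $\lim^1\pi_1Y_m$ is a quotient of $\prod\pi_1Y_m/\bigoplus\pi_1Y_m$. Writing $1=2^mr_m+3^mr'_m$ in the $m$-th coordinate, we see that every element of this group is the sum of one divisible by all powers of $2$ and one divisible by all powers of $3$. Such a group has no non-zero homomorphism to $\Z$.
\end{proof}

\subsubsection{}
The last proof uses only that each $Y_m$ is a finite limit of $K(A)$-modules restricted from $K(\prod_\p\widehat{A_\p})$. It therefore applies equally to the partial totalizations of a cosimplicial diagram of such modules. So descent for this ring is not restored by replacing the cube with Beilinson's cosimplicial ring of adeles, whether one takes nuclear or perfect modules over it.

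\begin{thebibliography}{99}

\bibitem{Bal} P.~Balmer, \emph{Supports and filtrations in algebraic geometry and modular representation theory}, Amer. J. Math. 129 (2007).

\bibitem{Kon} G.~Konovalov, \emph{Adelic descent for continuous localizing invariants}, arXiv:2507.20359.

\bibitem{Kim1} H.~Kim, \emph{Adelic descent for K-theory}, arXiv:2111.07202.

\bibitem{Kim2} H.~Kim, \emph{Some formal gluing diagrams for continuous K-theory}, arXiv:2410.00647.

\bibitem{E2} A.~I.~Efimov, \emph{Localizing invariants of inverse limits}, arXiv:2502.04123.

\bibitem{LLS} I.~Levy, J.~Liang and V.~Sosnilo, \emph{Dualizable additive categories}, arXiv:2608.04898.

\bibitem{Wag} J.~B.~Wagoner, \emph{Delooping the continuous K-theory of a valuation ring}, Pacific J. Math. 65 (1976).

\bibitem{Cond} P.~Scholze, \emph{Lectures on condensed mathematics} (joint work with D.~Clausen), lecture notes, 2019.

\bibitem{BK} C.~Brav and G.~Konovalov, \emph{Beilinson--Parshin adeles via solid algebraic geometry}, arXiv:2403.08472.

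\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem{E1} A.~I.~Efimov, \emph{K-theory and localizing invariants of large categories}, arXiv:2405.12169.

\bibitem{KW} D.~Kasprowski and C.~Winges, \emph{Shortening binary complexes and commutativity of K-theory with infinite products}, arXiv:1705.09116.

\bibitem{Cor} A.~C\'ordova Fedeli, \emph{Topological Hochschild homology of adic rings}, PhD thesis, University of Copenhagen, 2023.

\bibitem{KV} B.~Keller and D.~Vossieck, \emph{Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987).

\bibitem{Ric} J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989).

\bibitem{An} P.~Scholze, \emph{Lectures on analytic geometry} (joint work with D.~Clausen), lecture notes, 2020.

\bibitem{Nag} M.~Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem{Swan} R.~G.~Swan, \emph{Topological examples of projective modules}, Trans. Amer. Math. Soc. 230 (1977).

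\end{thebibliography}

\end{document}
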